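\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\veps}{\varepsilon}

\title{The full cycle structure of non uniform random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mukherjee proved Poisson limits for the cycles of bounded length in several models of non uniform random permutations. We determine the asymptotic law of the entire cycle type of these models in total variation. For Gibbs measures with bounded interactions this follows from a local limit theorem for the cycle type. For permutations sampled from a permuton we replace continuity and positivity of the density by square integrability and mixing, with continuity needed only on the diagonal and only to count fixed points. We also prove a Poisson--Dirichlet limit for every ergodic permuton which has a density.
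\end{abstract}

\maketitle

\section{Introduction}

The cycles of a uniformly random permutation $\pi_n\in S_n$ are understood at every scale. If $C_n(l)$ is the number of cycles of length $l$, then $C_n(1),\dots,C_n(b)$ are close in total variation to independent $Poi(1/l)$ variables as long as $b=o(n)$. The ranked cycle lengths divided by $n$ converge to the Poisson--Dirichlet law $PD(1)$ (see \cite{ABT}). For measures which are not conjugation invariant, most results concern one model and one scale. Gladkich--Peled \cite{GP} proved the $PD(1)$ limit for the Mallows model with Kendall's Tau when $n(1-q)^2\to0$, and Zhong \cite{Zhong} proved the analogous result for Spearman's Footrule. He--M\"uller--Verstraaten \cite{HMV} treat short cycles for fixed $q$. Both short and long cycles are understood for riffle shuffles \cite{DMP} and standardized permutations \cite{Guerder}, where exact formulas are available.

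A general theorem was given by Mukherjee \cite{M} in the language of permutons, which are probability measures on $[0,1]^2$ with uniform marginals (see \cite{HKMRS} and the survey \cite{BFW}). For a function $f$ on the unit square set
\[
\theta_l(f):=\int_{[0,1]^l}f(x_1,x_2)f(x_2,x_3)\cdots f(x_l,x_1)\,dx_1\cdots dx_l .
\]
Suppose $\pi_n$ converges to a permuton with a continuous and strictly positive density $\rho$, and satisfies an equi-continuity condition. It is shown in \cite{M} that for every fixed $l$
\begin{equation}\label{eq:local}
n^l\,\P\big(\pi_n(p_a)=q_a,\ a\le l\big)=(1+o(1))\prod_{a=1}^l\rho(p_a/n,q_a/n)
\end{equation}
uniformly over distinct $p_a$ and distinct $q_a$. From this it is deduced that, with $\theta_l=\theta_l(\rho)$ and independent limits,
\begin{equation}\label{eq:short}
\big(C_n(1),\dots,C_n(b)\big)\stackrel{d}{\to}\big(Poi(\theta_1),\dots,Poi(\theta_b/b)\big)\quad\text{for every fixed }b .
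\end{equation}

We strengthen this result in two directions. We pass from a fixed number of cycle counts to all $n$ of them, in total variation. For permutations sampled from a permuton we also remove the regularity of $\rho$. The approximating law is the following one.

\begin{defn}
For a partition $\lambda$ let $|\lambda|$ be its size and $c_l(\lambda)$ its number of parts equal to $l$. Given nonnegative numbers $\theta=(\theta_l)_{l\ge1}$ set
\[
z_\lambda:=\prod_l l^{c_l}c_l!,\qquad \theta_\lambda:=\prod_l\theta_l^{c_l},\qquad h_n(\theta):=\sum_{\lambda\vdash n}\frac{\theta_\lambda}{z_\lambda},\qquad \W_{n,\theta}(\lambda):=\frac{\theta_\lambda}{z_\lambda h_n(\theta)} .
\]
We write $\lambda_n$ for the cycle type of $\pi_n$, and $L_n(\lambda):=z_\lambda\P(\lambda_n=\lambda)$ for its likelihood ratio with respect to the cycle type of a uniform permutation.
\end{defn}

Thus $\W_{n,\theta}$ is the cycle type law of a permutation with cycle weights \cite{BUV}. We have $\sum_nh_n(\theta)x^n=(1-x)^{-1}\exp\sum_l(\theta_l-1)x^l/l$. If $\sum_l|\theta_l-1|<\infty$ the second factor has absolutely summable coefficients, and so
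\begin{equation}\label{eq:hn}
h_n(\theta)\to\exp\sum_{l\ge1}\frac{\theta_l-1}{l}.
\end{equation}

The hypotheses of \cite{M} do not by themselves determine the law of $\lambda_n$ (Proposition \ref{ppn}). What does suffice is the following property, which all three applications in \cite{M} possess.

\begin{defn}
A law on $S_n$ is \emph{$(d,\alpha)$-Gibbs} if it is proportional to $\exp\sum_SV_S(\sigma)$. Here $S$ runs over the nonempty subsets of $[n]$ of size at most $d$, the function $V_S\ge0$ depends only on $\sigma|_S$, and $\sum_{S\ni i}V_S(\sigma)\le\alpha$ for all $i$ and $\sigma$. Let $\cG(d,\alpha)$ be the class of mixtures of such laws.
\end{defn}

Our first theorem is a non asymptotic inequality, valid for every cycle type.

\begin{thm}\label{thm:merge}
Suppose the law of $\pi_n$ is in $\cG(d,\alpha)$, and set $\gamma:=(1-e^{-2\alpha})^{1/d}$. If $\lambda'$ is obtained from $\lambda\vdash n$ by merging two parts $a\le a'$, then
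\[
(1-\gamma^a)L_n(\lambda')\le L_n(\lambda)\le(1-\gamma^a)^{-1}L_n(\lambda').
\]
\end{thm}

It turns \eqref{eq:short} into a local limit theorem for the whole cycle type.

\begin{thm}\label{thm:full}
Suppose the law of $\pi_n$ is in $\cG(d,\alpha)$ for fixed $d,\alpha$, and \eqref{eq:short} holds for some sequence $\theta$. Then $\theta_l=1+O(\gamma^l)$, and for every $K>0$
\[
\sup_{\lambda\vdash n:\ \sum_lc_l(\lambda)/l\le K}\Big|\frac{\P(\lambda_n=\lambda)}{\W_{n,\theta}(\lambda)}-1\Big|\to0 .
\]
Moreover $\|\cL(\lambda_n)-\W_{n,\theta}\|_{TV}\to0$.
\end{thm}

\begin{remark}
Every distributional limit theorem for $\W_{n,\theta}$ therefore holds for $\pi_n$. Since $\W_{n,\theta}$ is a logarithmic assembly with parameter $1$, the results of \cite{ABT} give Poisson approximation of $(C_n(l))_{l\le b}$ in total variation for all $b=o(n)$. They also give the $PD(1)$ limit, the central limit theorem for the number of cycles, and the Erd\H{o}s--Tur\'an law for the order.
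\end{remark}

We next turn to $\mu$ random permutations \cite{HKMRS}. Given a permuton $\mu$, sample $n$ independent points from $\mu$, and let $\pi_n(i)=j$ if the point with the $i$th smallest abscissa has the $j$th smallest ordinate.

\begin{defn}
Let $\mu$ be a permuton with a density $\rho$, and let $Tf(x):=\int_0^1\rho(x,y)f(y)\,dy$. We call $\mu$ \emph{ergodic} if $\mu(A\times A^c)>0$ for every Borel set $A\subset[0,1]$ with $0<|A|<1$. We call $\mu$ \emph{mixing} if $T^mf\to\int f$ in $L^2$ for every $f\in L^2[0,1]$.
\end{defn}

For macroscopic cycles nothing is required of the density beyond ergodicity.

\begin{thm}\label{thm:PD}
If $\mu$ is an ergodic permuton with a density, then the ranked cycle lengths of a $\mu$ random permutation, divided by $n$, converge in distribution to $PD(1)$.
\end{thm}

If $\rho\in L^2$ then $T$ is Hilbert--Schmidt, and $\theta_l(\rho)=\operatorname{tr}T^l$ is finite for $l\ge2$. In this case we describe all scales at once.

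\begin{thm}\label{thm:L2}
Let $\pi_n$ be a $\mu$ random permutation, where $\mu$ has a density $\rho\in L^2$, and let $\theta_l=\theta_l(\rho)$.
\begin{enumerate}
\item[(a)] For every $b$, the counts $C_n(2),\dots,C_n(b)$ converge in distribution and in moments to independent $Poi(\theta_l/l)$ variables.
\item[(b)] Suppose $\mu$ is mixing, and let $\theta^0:=(0,\theta_2,\theta_3,\dots)$. Form $\widetilde\lambda_n$ by drawing $c$ from the law of $C_n(1)$ and adjoining $c$ parts equal to $1$ to a partition with law $\W_{n-c,\theta^0}$. Then $\|\cL(\lambda_n)-\cL(\widetilde\lambda_n)\|_{TV}\to0$.
\item[(c)] If $\mu$ is mixing and $\rho$ is continuous at each point of the diagonal, then
$\|\cL(\lambda_n)-\W_{n,\theta}\|_{TV}\to0$.
\end{enumerate}
\end{thm}

In (b), the law $\W_{m,\theta^0}$ may be chosen arbitrarily for the finitely many $m$ with $h_m(\theta^0)=0$.

\begin{remark}
The main hypotheses cannot be dropped. If $\mu$ is uniform on $[0,\frac12]^2\cup[\frac12,1]^2$, no cycle is much longer than $n/2$. If $\mu$ is carried by the graph of an irrational rotation, it is ergodic but all cycles of $\pi_n$ have the same length. If $\rho\in L^2$ is not mixing, then $T$ has at least two eigenvalues of modulus one, counted with multiplicity, so $\limsup_l\theta_l\ge2$ and by (a) the long cycles are not counted as in the uniform case. For symmetric $\rho$, square integrability is necessary even for tightness of $C_n(2)$ (Proposition \ref{ppn}). Fixed points are treated separately because $\theta_1(\rho)$ is not defined for a general $\rho\in L^2$.
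\end{remark}

\subsection{Applications}

The three models treated in \cite[Section 1.1]{M} are the following.
\begin{enumerate}
\item[(i)] The Mallows model with Kendall's Tau, $\P(\sigma)\propto q(n)^{Inv(\sigma)}$, where $n(1-q(n))$ has a finite limit. Here $\rho$ is the limiting density found by Starr \cite{Starr}.
\item[(ii)] The exponential family $\P(\sigma)\propto\exp\sum_if(i/n,\sigma(i)/n)$ with $f$ continuous. Here $\rho$ is the limiting density found in \cite{Mest}.
\item[(iii)] The $\mu$ random permutations with a continuous and strictly positive density $\rho$.
\end{enumerate}

\begin{cor}\label{cor:models}
In each of these models the conclusions of Theorem \ref{thm:full} hold with $\theta_l=\theta_l(\rho)$. In particular
\[
n\,\P(\pi_n\text{ is an $n$-cycle})\to\det(I-T_0),
\]
the Fredholm determinant of the operator $T_0$ with kernel $\rho-1$.
\end{cor}

Theorem \ref{thm:merge} also applies when there is no permuton limit.

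\begin{cor}\label{cor:ham}
There is a constant $C=C(d,\alpha)$ such that every law in $\cG(d,\alpha)$ satisfies
$1/(Cn)\le\P(\pi_n\text{ is an $n$-cycle})\le C/n$.
\end{cor}

Taking $d=1$, if the entries of a positive matrix are within a constant factor of each other, then its weighted count of Hamiltonian cycles is of the order of its permanent divided by $n$. This is the setting of Barvinok \cite{Barvinok}, who showed that the permanent is concentrated on permutations with few cycles.

The last result contains the two obstructions mentioned above.

\begin{ppn}\label{ppn}
\begin{enumerate}
\item[(a)] There are random permutations which satisfy \eqref{eq:local} with $\rho\equiv1$, and whose cycle type is at total variation distance $1-o(1)$ from that of a uniform permutation.
\item[(b)] If $\mu$ has a symmetric density $\rho\notin L^2$, then $C_n(2)\to\infty$ in probability for $\mu$ random permutations.
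\end{enumerate}
\end{ppn}

\subsection{Scope of future research}

We do not know whether Theorem \ref{thm:PD} holds for every ergodic permuton with a nonzero absolutely continuous part. For the Mallows model our limit theorems require $n(1-q)$ to stay bounded. It is natural to ask for total variation approximation of the long cycles in the whole range $n(1-q)^2\to0$ of \cite{GP}.

\subsection{Outline of the paper}

Section \ref{sec:two} proves the four theorems, and Section \ref{sec:three} proves the corollaries and Proposition \ref{ppn}.

Split--merge moves are a well known route to $PD(1)$ \cite{DMZZ,GLU,IT,HH}, and they are also used in \cite{Barvinok}. To make them precise enough for total variation we follow two orbits in step and switch at the first opportunity, in the spirit of the path exchange of Karlin--McGregor \cite{KM}. For Gibbs measures we combine this with the Edwards--Sokal coupling \cite{ES}. For permutons we insert cycles and paths into a smaller sample. Insertion of cycles is used for a different model in \cite{Guerder}.

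\section{Proofs of main results}\label{sec:two}

\subsection{Proofs of Theorems \ref{thm:merge} and \ref{thm:full}}

Write $\pi=\pi_n$. Suppose $\cF$ is a $\sigma$-field and $w$ is an $\cF$-measurable nonnegative matrix such that
\begin{equation}\label{eq:product}
\P(\pi=\sigma\mid\cF)\propto\prod_{i=1}^nw(i,\sigma(i)).
\end{equation}
Define
\[
s(i,j):=\min\Big\{1,\frac{w(i,\pi j)\,w(j,\pi i)}{w(i,\pi i)\,w(j,\pi j)}\Big\},\qquad
\phi_m(u,v):=\prod_{k=0}^{m-1}\big(1-s(\pi^ku,\pi^kv)\big).
\]
Thus $s(i,j)$ is the Metropolis probability of exchanging the images of $i$ and $j$, and $\phi_m(u,v)$ is the probability that $m$ successive attempts along the orbits of $u$ and $v$ all fail.

Fix $a,a'\ge1$ and $\nu\vdash n-a-a'$, and let $\lambda:=\nu\cup(a,a')$ and $\lambda':=\nu\cup(a+a')$. If $\lambda_n=\lambda$, let $\cA$ be the set of pairs $(u,v)$ lying in distinct cycles of respective lengths $a,a'$. If $\lambda_n=\lambda'$, let $\cB$ be the set of pairs $(u,\pi^au)$ with $u$ in a cycle of length $a+a'$. Otherwise these sets are empty. Then
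\begin{equation}\label{eq:count}
|\cA|=\frac{z_\lambda}{z_\nu}1\{\lambda_n=\lambda\},\qquad|\cB|=\frac{z_{\lambda'}}{z_\nu}1\{\lambda_n=\lambda'\}.
\end{equation}

\begin{lem}\label{lem:switch}
For $G\in\cF$ and $1\le m\le\min(a,a')$,
\[
\E\,1_G\sum_{(u,v)\in\cA}\big(1-\phi_m(u,v)\big)=\E\,1_G\sum_{(u,v)\in\cB}\big(1-\phi_m(u,v)\big).
\]
\end{lem}

\begin{proof}
We have $1-\phi_m(u,v)=\sum_{k<m}\phi_k(u,v)\,s(\pi^ku,\pi^kv)$. Condition on $\cF$ and fix $k<m$. For a permutation $\sigma$ and $(u,v)\in\cA(\sigma)$, let $\sigma'$ be obtained by exchanging the images of $\sigma^ku$ and $\sigma^kv$. This merges the two cycles. Since $k<\min(a,a')$, we have $\sigma'^ju=\sigma^ju$ and $\sigma'^jv=\sigma^jv$ for $j\le k$, and $\sigma'^av=u$. So $(v,u)\in\cB(\sigma')$. The same operation takes any element of $\cB(\sigma')$ back, and therefore $(\sigma,u,v)\mapsto(\sigma',v,u)$ is a bijection.

The factor $\phi_k$ is symmetric and depends only on the iterates up to time $k$, so it is unchanged. The product of $s(\sigma^ku,\sigma^kv)$ and the conditional probability of the permutation equals $\min\{\P(\pi=\sigma\mid\cF),\P(\pi=\sigma'\mid\cF)\}$ on both sides. Summing over $k$ proves the lemma.
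\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:merge}]
The inequalities are linear in the law, so we may assume that it is $(d,\alpha)$-Gibbs. Given $\pi$, declare each set $S$ open independently with probability $1-e^{-V_S(\pi)}$. The joint law of $\pi$ and the family $O$ of open sets is proportional to $\prod_{S\in O}(e^{V_S(\pi)}-1)$.

Call $i$ \emph{free} if it lies in no open set, and let $\cF$ be generated by $O$ and the values of $\pi$ at the non free points. Given $\cF$, the free points are matched uniformly with the remaining values. So \eqref{eq:product} holds for a $0$--$1$ matrix, with $s(i,j)=1$ whenever $i$ and $j$ are free.

For $(u,v)$ in $\cA$ or $\cB$, the $a$ pairs $\{\pi^ku,\pi^kv\}$, $0\le k<a$, are disjoint. Let $E_k$ be the event that the $k$th pair contains a non free point, so that $\P(E_k\mid\pi)\le1-e^{-2\alpha}$. Finner's inequality \cite{Finner} states that $\E\prod_kf_k\le\prod_k\|f_k\|_d$ for nonnegative functions of independent variables, if each variable enters at most $d$ of the functions. Each $S$ meets at most $d$ of our pairs, and hence
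\[
\E[\phi_a(u,v)\mid\pi]\le\P\Big(\bigcap_{k<a}E_k\,\Big|\,\pi\Big)\le\gamma^a .
\]
Apply Lemma \ref{lem:switch} with $m=a$ and $G$ the whole space. By \eqref{eq:count}, $z_\nu$ times the common value lies both in $[(1-\gamma^a)L_n(\lambda),L_n(\lambda)]$ and in $[(1-\gamma^a)L_n(\lambda'),L_n(\lambda')]$. This gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Set $\tau_l:=(1-\gamma^l)^{-1}$ and $R_b(\lambda):=\prod_{l>b}\tau_l^{c_l(\lambda)}$. Fix a partition $\kappa$ with parts at most $b$, and for large $n$ let $\kappa^{(n)}:=\kappa\cup(n-|\kappa|)$. Suppose the parts of $\lambda\vdash n$ of size at most $b$ form $\kappa$. Merging the other parts one at a time into the largest gives
\begin{equation}\label{eq:Rb}
R_b(\lambda)^{-1}L_n(\kappa^{(n)})\le L_n(\lambda)\le R_b(\lambda)L_n(\kappa^{(n)}).
\end{equation}
Divide by $z_\lambda$ and sum over all such $\lambda$. By \eqref{eq:short} the middle sum tends to $z_\kappa^{-1}\theta_\kappa\exp(-\sum_{l\le b}\theta_l/l)$. By \eqref{eq:hn}, applied to the weights $\tau_l^{\pm1}1\{l>b\}$, the sums $\sum_\lambda R_b(\lambda)^{\pm1}/z_\lambda$ tend to $z_\kappa^{-1}\exp(-\sum_{l\le b}1/l+O(\gamma^b))$. So every limit point of $L_n(\kappa^{(n)})$ has the form
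\[
\theta_\kappa\exp\Big(-\sum_{l\le b}\frac{\theta_l-1}{l}+O(\gamma^b)\Big).
\]

Comparing $\kappa=(l)$ with the empty partition and letting $b\to\infty$ shows that $L_n((n-l,l))/L_n((n))\to\theta_l$. Theorem \ref{thm:merge} now gives $\tau_l^{-1}\le\theta_l\le\tau_l$. Letting $b\to\infty$ once more and using \eqref{eq:hn}, we get $h_n(\theta)L_n(\kappa^{(n)})\to\theta_\kappa$ for every fixed $\kappa$.

If $\sum_lc_l(\lambda)/l\le K$, then for each $b$ there are finitely many possibilities for $\kappa$, and
\[
|\log(\theta_\lambda/\theta_\kappa)|\le\log R_b(\lambda)\le K\sup_{l>b}\,l\log\tau_l .
\]
The right side tends to $0$ as $b\to\infty$, so \eqref{eq:Rb} gives the uniform estimate. Under $\W_{n,\theta}$ the mean of $\sum_lc_l/l$ is $\sum_{l\le n}\theta_lh_{n-l}(\theta)/(l^2h_n(\theta))=O(1)$. The uniform estimate thus covers a set of $\W_{n,\theta}$ measure $1-O(1/K)$, which gives convergence in total variation.
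\end{proof}

\subsection{Inserting cycles and paths into a sample}

For the rest of this section $\pi=\pi_n$ is $\mu$ random, $\mu$ has a density $\rho$, and $t:=\lceil\log^2n\rceil$. Let $\xi(i)$ be the sample point with the $i$th smallest abscissa, and let $\cF$ be generated by the order statistics $X_{(i)}$ and $Y_{(j)}$ of the two coordinates. Then \eqref{eq:product} holds with $w(i,j)=\rho(X_{(i)},Y_{(j)})$. Hence $s(i,j)=s(\xi(i),\xi(j))$, where
\[
s\big((x,y),(x',y')\big):=\min\Big\{1,\frac{\rho(x,y')\rho(x',y)}{\rho(x,y)\rho(x',y')}\Big\},
\]
with $s:=0$ if the denominator vanishes. By two applications of Cauchy--Schwarz, all four values of $\rho$ are positive on a set of measure at least $|\{\rho>0\}|^4$. Therefore
\begin{equation}\label{eq:sbar}
\bar s:=\int s\,d\mu^{\otimes2}>0 .
\end{equation}

\begin{defn}
A \emph{frame} $\Gamma$ consists of $N$ abscissae and $N$ ordinates, for some $N$. They cut $[0,1]$ into intervals $I_0,\dots,I_N$ and $J_0,\dots,J_N$ respectively, numbered from left to right. Set
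\[
\omega_\Gamma(dy,dx):=n\sum_{r=0}^N1_{J_r}(y)1_{I_r}(x)\,dy\,dx .
\]
Let $\omega_\infty$ be the uniform probability measure on the diagonal of the unit square.
\end{defn}

\begin{lem}\label{lem:gaps}
If $\Gamma$ is the frame of a sample of size $N\sim n$ from $\mu$, then $\omega_\Gamma\to\omega_\infty$ weakly in probability.
\end{lem}

\begin{proof}
We may take $N=n$. The variables $a_r:=n|I_r|$ and $b_r:=n|J_r|$ are rescaled uniform spacings, so their moments of each order are bounded. Both $I_r$ and $J_r$ are uniformly close to $r/n$ with high probability. It thus suffices to show that $n^{-1}\sum_ra_rb_r\varphi(r/n)\to\int\varphi$ in probability for continuous $\varphi$.

Let $(X_i,Y_i)$ be the sample, and consider the total hazard rate
\[
\psi(y):=\sum_{i=1}^n\frac{\rho(X_i,y)1\{Y_i>y\}}{\int_y^1\rho(X_i,y')\,dy'},
\]
where $0/0:=0$. For almost every $y$ the summands are i.i.d.\ with mean $\int\rho(x,y)\,dx=1$. The law of large numbers and dominated convergence give $\E\int|\psi-n|=o(n)$.

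Set $e_r:=\int_{J_r}\psi$ for $r<n$. Condition on all the $X_i$, and on the $r$ smallest ordinates with their labels. The remaining ordinates are independent and conditioned to exceed $Y_{(r)}$, and $e_r$ is the cumulative hazard of their minimum, evaluated at that minimum. So $e_r$ is conditionally standard exponential. Hence $e_0,\dots,e_{n-1}$ are i.i.d.\ and independent of the $a_r$, and Chebyshev's inequality gives $n^{-1}\sum_{r<n}a_re_r\varphi(r/n)\to\int\varphi$. Finally,
\[
\frac1n\sum_{r<n}a_r|b_r-e_r|\le\Big(\frac1n\int|\psi-n|\Big)^{1/2}\Big(\frac1n\sum_{r<n}a_r^2(b_r+e_r)\Big)^{1/2}\to0
\]
in probability, and the term $r=n$ is negligible.
\end{proof}

Let $d_{BL}$ be the bounded Lipschitz distance. Let $G_n\in\cF$ be the event that the frame $\Gamma$ of the whole sample satisfies $d_{BL}(\omega_\Gamma,\omega_\infty)\le\delta_n$ and has no interval longer than $t/n$. By Lemma \ref{lem:gaps} we can choose $\delta_n\to0$, with $\delta_n\ge n^{-1/2}$, so that $\P(G_n)\to1$. Call any frame $\Gamma$ \emph{good} if $d_{BL}(\omega_\Gamma,\omega_\infty)\le2\delta_n$. On $G_n$, deleting at most $2t$ pairs $(X_{(r)},Y_{(r)})$ changes $\omega_\Gamma$ by a measure of mass at most $n(4t^2/n)^2$. For large $n$, every such deletion therefore leaves a good frame.

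\begin{defn}
A \emph{pattern} $H$ is a disjoint union of directed cycles and $p\le2$ directed paths, with vertex set $[j]$ for some $j\le2t$. A \emph{copy} of $H$ is a list of distinct sample points $\xi_a=(x_a,y_a)$, $a\in[j]$, such that for every arc $a\to a'$ the rank of $y_a$ among the ordinates equals the rank of $x_{a'}$ among the abscissae. We call $(y_a,x_{a'})$ a \emph{link}. There are $j-p$ links, and the $2p$ coordinates which belong to no link are called \emph{loose}.
\end{defn}

Let $\eta$ be a sample of size $n-j$, and let $\cH(\eta)$ be the set of $(\xi_1,\dots,\xi_j)$ which form a copy of $H$ when added to $\eta$. For any function $F\ge0$ of the copy and of the remaining points, exchangeability gives
\begin{equation}\label{eq:insert}
\E\sum_{\text{copies of }H}F=\frac{n!}{(n-j)!}\,\E\int_{\cH(\eta)}F\prod_{a=1}^j\rho(\xi_a)\,d\xi .
\end{equation}
Let $\Gamma'$ be the frame formed by $\eta$ and the loose coordinates. Counting ranks shows that $\cH(\eta)$ is described by two conditions:
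\begin{enumerate}
\item[(I)] every link lies in one of the rectangles $J_r\times I_r$ of $\Gamma'$;
\item[(II)] the $y$-ends of the links are in the same relative order as their $x$-ends.
\end{enumerate}
We record two consequences. First, $\Gamma'$ arises from the whole frame by deleting pairs of equal rank, so $\Gamma'$ is good whenever $G_n$ holds. Second, (I) implies the following condition, which does not involve the loose coordinates:
\begin{enumerate}
\item[(I$'$)] every link lies in a rectangle $J_{r'}\times I_r$ of the frame of $\eta$ with $|r'-r|\le2$.
\end{enumerate}

The next estimate is what allows rough densities.

\begin{lem}\label{lem:network}
Let $\eta$ be a sample of size $N\in[n/2,n]$, and let $\cR(\eta)$ be the set of $q$-tuples of links satisfying {\rm(I$'$)} and {\rm(II)}. Distribute the $2q$ ends of the links, and any number of loose variables, among functions $f_1,\dots,f_m\ge0$, so that each variable is an argument of exactly one function. Suppose the functions can be given three colors so that the two ends of each link get different colors. Then, for an absolute constant $A\ge1$,
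\[
n^q\,\E\int_{\cR(\eta)}\prod_if_i\le A^q\prod_i\|f_i\|_2 ,
\]
where the loose variables are integrated over $[0,1]$.
\end{lem}

\begin{proof}
Fix $x_1<\dots<x_k$, and let $k_r$ be the number of them in $I_r$. The $k$-tuples which lie in the same intervals and in the same order form a set of volume $v:=\prod_r|I_r|^{k_r}/k_r!$. We first show that, for an absolute constant $A_1$,
\begin{equation}\label{eq:volume}
(\E v^{30})^{1/30}\le(A_1/n)^k .
\end{equation}
Let $D_i$ be the distance from $x_i$ to the next point on its right among the abscissae of $\eta$, the other $x_{i'}$, and $1$. Define $D_i'$ in the same way on the left. The intervals $(x_i,x_i+D_i)$ are disjoint, so for any set of indices, $\P(D_i>u_i\text{ for all }i)\le e^{-N\sum u_i}$. Expanding $\prod_ie^{ND_i/2}=\prod_i\big(1+\int_0^{D_i}\frac N2e^{Nu/2}du\big)$ gives $\E e^{N\sum D_i/2}\le2^k$, and the same holds for the $D_i'$.

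The total length $S$ of the intervals with $k_r>0$ is at most $\sum_i(D_i+D_i')$, so $\E e^{NS/4}\le2^k$ by Cauchy--Schwarz. Since $y^k/k!\le240^ke^{y/240}$, we have $n^kv\le240^ke^{nS/240}$. This proves \eqref{eq:volume}. The same bound holds for the ordinates.

Now integrate out the loose variables, which does not increase the $L^2$ norms. Fix the offset $r'-r$ of every link, at the cost of a factor $5^q$. Put two links in the same class if they have the same offset, the same color at the $y$-end and the same color at the $x$-end. We impose (II) only within classes, which enlarges the domain.

A \emph{cell} for a class is a choice of the intervals containing its $x$-ends, together with an ordering of its links. A cell determines a set of values for the $x$-ends and a set of values for the $y$-ends. Distinct cells give disjoint sets, and the domain of the class is the union over cells of the products of these two sets.

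For a color $c$ let $F_c$ be the product of the functions of that color, and let $q_c$ be its number of arguments. Let $B_c$ be the array of integrals of $F_c$ over products of the above sets, indexed by a choice of cell for each class incident to $c$. Each class is incident to exactly two colors. The integral is therefore at most the trace of a product of three matrices with entries $B_1,B_2,B_3$, and hence at most $\prod_c\|B_c\|_{\ell^2}$.

By Cauchy--Schwarz $\|B_c\|_{\ell^2}^2\le\int F_c^2\prod v$. The product has one volume factor, evaluated at the integration variables, for each of the at most $20$ classes incident to $c$. By Minkowski's inequality in $L^{3/2}(\P)$, H\"older's inequality and \eqref{eq:volume},
\[
\big(\E\|B_c\|_{\ell^2}^3\big)^{1/3}\le(A_1/n)^{q_c/2}\|F_c\|_2 .
\]
Since $q_1+q_2+q_3=2q$, a last application of H\"older's inequality proves the lemma with $A=5A_1$.
\end{proof}

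\begin{lem}\label{lem:cycles}
Let $H$ be a fixed union of cycles of lengths $l_1,\dots,l_m$, and for $f\ge0$ set $\Lambda_H(f):=n^j\int_{\cH(\eta)}\prod_af(\xi_a)\,d\xi$. Suppose that $f$ is continuous, or that $f\in L^2$ and all $l_i\ge2$. Then $\Lambda_H(f)\to\prod_i\theta_{l_i}(f)$ in $L^1(\P)$.
\end{lem}

\begin{proof}
Here $\Gamma'$ is the frame of $\eta$. The mass $|\omega_{\Gamma'}|=n^{-1}\sum_ra_rb_r$ has bounded moments of every order.

Let $f$ be continuous. Condition (II) follows from (I) unless two links lie in the same rectangle. So $\Lambda_H(f)$ differs from $\int\prod_af(\xi_a)\,d\omega_{\Gamma'}^{\otimes j}$ by $O\big(|\omega_{\Gamma'}|^{j-2}n^{-2}\sum_ra_r^2b_r^2\big)$ if $j\ge2$, and not at all if $j=1$. The error tends to $0$ in $L^1$, and Lemma \ref{lem:gaps} gives the claim.

For $f\in L^2$ take a continuous $\tilde f\ge0$ with $\|f-\tilde f\|_2\le\veps\le1$, and replace $f$ by $\tilde f$ one factor at a time. A cycle of length at least $2$ has a proper $3$-coloring, so Lemma \ref{lem:network} gives $\E|\Lambda_H(f)-\Lambda_H(\tilde f)|=O(\veps)$ uniformly in $n$. Since $\theta_l$ is continuous on $L^2$ for $l\ge2$, the proof is complete.
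\end{proof}

\subsection{Proof of Theorem \ref{thm:PD}}

Let $u,v,u_1,u_2,\dots$ be independent uniform elements of $[n]$, independent of the sample, and write $\ell(u)$ for the length of the cycle containing $u$.

\begin{lem}\label{lem:average}
If $\mu$ is ergodic, then
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\E\Big|\frac1{M^2}\sum_{0\le i,j<M}s(\pi^iu,\pi^jv)-\bar s\Big|=0 .
\]
\end{lem}

\begin{proof}
Let $U_0,U_1,\dots$ be the stationary Markov chain with transition density $\rho$. We claim that for fixed $M$,
\begin{equation}\label{eq:orbit}
\big(\xi(\pi^au)\big)_{0\le a<M}\stackrel{d}{\to}\big((U_a,U_{a+1})\big)_{0\le a<M}.
\end{equation}
Each $\xi(\pi^au)$ has law $\mu$. So outside an event of probability $M\mu(\rho>D)$, which is small for large $D$, all these points lie in $\{\rho\le D\}$. By Lemma \ref{lem:cycles} the expected number of cycles of a given length $l\ge2$ inside this set is bounded. Also $\P(\pi u=u)\to0$, because the two coordinates of a fixed point are close and $\mu$ gives no mass to the diagonal. Thus $\P(\ell(u)<M)\to0$.

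Take continuous $\varphi_a:[0,1]^2\to[0,1]$ and set $f_a:=\varphi_a\rho1\{\rho\le D\}$. Apply \eqref{eq:insert} to the path with $M$ vertices, on the event $G_n$. This gives
\[
\E\prod_a\varphi_a(\xi(\pi^au))\le n^{M-1}\,\E\int_{\cH(\eta)}1\{\Gamma'\text{ good}\}\prod_af_a(\xi_a)\,d\xi+M\mu(\rho>D)+o(1).
\]
If the $f_a$ were continuous, then dropping (II) would show that the limit superior of the first term on the right is at most $\int\prod_af_a(x_a,x_{a+1})\,dx$. By Lemma \ref{lem:network} and approximation in $L^2$, the same holds for our $f_a$. Letting $D\to\infty$,
\[
\limsup_n\E\prod_a\varphi_a(\xi(\pi^au))\le\E\prod_a\varphi_a(U_a,U_{a+1}).
\]
Replacing any subset of the $\varphi_a$ by $1-\varphi_a$ gives $2^M$ inequalities, in which the expectations on either side add up to $1$. So each expectation converges, and \eqref{eq:orbit} follows.

The chain is ergodic because $\mu$ is, so the empirical measure of the pairs $(U_a,U_{a+1})$, $a<M$, converges almost surely to $\mu$. Applying \eqref{eq:orbit} to $u$ and to $v$ proves the lemma with $s$ replaced by any continuous $\tilde s$, and $\bar s$ by $\int\tilde s\,d\mu^{\otimes2}$. Each pair $(\xi(\pi^iu),\xi(\pi^jv))$ is within $1/n$ of $\mu^{\otimes2}$ in total variation. Approximating $s$ in $L^1(\mu^{\otimes2})$ therefore completes the proof.
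\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PD}]
Let $m_k^n$ be the law of $(\ell(u_1),\dots,\ell(u_k))/n$, restricted to the event that $u_1,\dots,u_k$ lie in distinct cycles. Pass to a subsequence along which $m_k^n\to m_k$ weakly for all $k$.

Fix a continuous function $\varphi$ on $[0,1]^{k+1}$, and write $x_i=\ell(u_i)/n$. Let $\Phi:=\varphi(x_1,\dots,x_{k+1})$ if $u_1,\dots,u_{k+1}$ lie in distinct cycles. Let $\Psi:=\varphi(x_1,\dots,x_{k-1},a/n,x_k-a/n)$ if $u_1,\dots,u_k$ lie in distinct cycles and $u_{k+1}=\pi^au_k$ with $0<a<\ell(u_k)$. In all other cases these variables are $0$. Once $u_1,\dots,u_{k-1}$ are summed out, both become the same function of $(a,a',\nu)$. So Lemma \ref{lem:switch} with $m=1$ gives
\[
\E[s(u_k,u_{k+1})\Phi]=\E[s(u_k,u_{k+1})\Psi].
\]

For fixed $i,j$, replacing $(u_k,u_{k+1})$ by $(\pi^iu_k,\pi^ju_{k+1})$ preserves the joint law. It leaves $\Phi$ unchanged. It changes $\Psi$ by $o(1)$ outside an event of probability $O(1/n)$, since $a$ changes by $j-i$ modulo $\ell(u_k)$. So we may replace $s(u_k,u_{k+1})$ on both sides by the average in Lemma \ref{lem:average}, and then by $\bar s$. Dividing by $\bar s>0$ and passing to the limit gives
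\begin{equation}\label{eq:recursion}
\int\varphi\,dm_{k+1}=\int\int_0^{x_k}\varphi(x_1,\dots,x_{k-1},y,x_k-y)\,dy\;m_k(dx).
\end{equation}

The first marginal of $m_2$ is $(1-x)m_1(dx)$. With $F(x):=m_1((x,1])$, the case $k=1$ of \eqref{eq:recursion} thus gives $(1-x)m_1(dx)=F(x)\,dx$. So $m_1$ is absolutely continuous on $[0,1)$, $F(0)=1$, and $F(x)/(1-x)$ is constant. Hence $m_1$ is Lebesgue measure. By \eqref{eq:recursion} and induction, $m_k$ is Lebesgue measure on the simplex $\{x_i>0,\ \sum_ix_i<1\}$.

The law of the first $k$ normalized cycle lengths in size-biased order has density $\prod_{i<k}(1-x_1-\dots-x_i)^{-1}$ with respect to $m_k^n$. It therefore converges vaguely on the open simplex to the law of uniform stick-breaking. The limit has mass one, so the convergence is weak. This implies convergence of the ranked lengths to $PD(1)$ \cite{DJ}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:L2}}

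The main step is to show that attempts to switch fail exponentially rarely. For $2\le l\le t$ consider three patterns on points $\xi_1,\dots,\xi_l,\xi_1',\dots,\xi_l'$. All three have the arcs $\xi_i\to\xi_{i+1}$ and $\xi_i'\to\xi_{i+1}'$ for $i<l$. The pattern $H_1$ has no other arc, $H_2$ has in addition $\xi_l\to\xi_1$, and $H_3$ has in addition $\xi_l\to\xi_1'$. Thus $p=2$ for $H_1$, and $p=1$ for $H_2$ and $H_3$.

\begin{lem}\label{lem:fail}
Suppose $\rho\in L^2$ and $\mu$ is mixing. There are $B<\infty$ and $\zeta<1$ such that for all large $n$, all $2\le l\le t$ and each of the three patterns,
\[
\E\,1_{G_n}\sum_{\text{\rm copies}}\ \prod_{i=1}^l\big(1-s(\xi_i,\xi_i')\big)\le Bn^p\zeta^l .
\]
\end{lem}

\begin{proof}
Let $k(\xi,\xi'):=\rho(\xi)\rho(\xi')(1-s(\xi,\xi'))$. Regard $k$ as a kernel from $(x,x')$ to $(y,y')$. It defines a Hilbert--Schmidt operator $K$ on $L^2([0,1]^2)$, dominated by the contraction $T\otimes T$.

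The spectral radius of $K$ is less than $1$. Otherwise there is an eigenfunction $f$ with eigenvalue of modulus one, and $|f|\le K|f|\le(T\otimes T)|f|$. Since $T\otimes T$ preserves integrals, both inequalities are equalities. By mixing $|f|$ is constant, so $K1=1$, which contradicts \eqref{eq:sbar}.

Let $\tilde k\ge0$ be continuous with $\|k-\tilde k\|_2\le\veps$. Let $\tilde K$ be its operator and $\tilde k_m$ the kernel of $\tilde K^m$. Some power of $K$ has norm less than $1/2$, and this persists under small perturbations. So there are $A_0\ge1$ and $\zeta_0<\zeta_1<1$, independent of $\veps$ for small $\veps$, such that $\|\tilde K^m\|\le\|\tilde k_m\|_2\le A_0\zeta_0^m$ for all $m\ge1$.

For a frame $\Gamma$, let $\tilde k_m^\Gamma$ be the kernel obtained by joining $m$ copies of $\tilde k$ with $\omega_\Gamma^{\otimes2}$ in place of $\omega_\infty^{\otimes2}$. We claim that for $n$ large, depending on $\tilde k$, every good frame satisfies
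\begin{equation}\label{eq:dominate}
\tilde k_m^\Gamma\le\tilde k_m+\zeta_1^m\quad\text{for all }m\ge1 .
\end{equation}
Indeed $\sup\tilde k_m\le\|\tilde k\|_\infty^2\|\tilde K^{m-2}\|$, so there is $m_0$ with $\sup\tilde k_m\le\zeta_1^m/8$ for $m\ge m_0$. For large $n$, good frames have $|\omega_\Gamma|\le2$, and by uniform continuity of $\tilde k$ they satisfy $\tilde k^\Gamma_m\le\tilde k_m+\zeta_1^m/8$ for $m<2m_0$. A larger $m$ can be cut into pieces with lengths in $[m_0,2m_0)$. If there are $i$ pieces, then $\tilde k_m^\Gamma\le4^{i-1}\cdot4^{-i}\zeta_1^m$. This proves \eqref{eq:dominate}.

By \eqref{eq:insert}, the expectation in the lemma is at most
\[
n^p\cdot n^{2l-p}\,\E\int_{\cH(\eta)}1\{\Gamma'\text{ good}\}\prod_{i=1}^lk(\xi_i,\xi_i') ,
\]
and $2l-p$ is the number of links. Use $k\le\tilde k+|k-\tilde k|$ and expand the product. Consider the term in which $|k-\tilde k|$ is chosen at the set of times $E\subset[l]$. Cut $[l]$ into blocks: each time in $E\cup\{1\}$ is a block by itself, and the maximal runs of other times are the remaining blocks. There are at least $2$ and at most $2|E|+2$ blocks, and at most $|E|+2$ of them carry $\tilde k$.

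Drop (II) for the links inside the blocks and integrate these links out. This can be done with $\Gamma'$ held fixed, as $\Gamma'$ depends only on $\eta$ and the loose coordinates. By \eqref{eq:dominate}, a block of $m$ copies of $\tilde k$ is then bounded by a non random function with $L^2$ norm at most $2A_0\zeta_1^m$.

At most $4|E|+4$ links remain. They satisfy (I$'$) and (II), and each joins two distinct, cyclically consecutive blocks. So Lemma \ref{lem:network} applies, and bounds our term by
\[
n^pA^{4|E|+4}(2A_0)^{|E|+2}\,\veps^{|E|}\,\zeta_1^{\,l-|E|}.
\]
The sum over $E$ is $4A^4A_0^2\,n^p(\zeta_1+2A^4A_0\veps)^l$. Choosing $\veps$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
(a) If $H$ has $k_l$ cycles of length $l$ for $2\le l\le b$, its number of copies is $\prod_ll^{k_l}C_n(l)(C_n(l)-1)\cdots(C_n(l)-k_l+1)$. By \eqref{eq:insert} and Lemma \ref{lem:cycles}, the joint factorial moments converge to $\prod_l(\theta_l/l)^{k_l}$. This proves (a).

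\smallskip
(b) The operator $T_0$ with kernel $\rho-1$ is compact and its powers tend to $0$ strongly, so its spectral radius is less than $1$. Hence $\theta_l-1=\operatorname{tr}T_0^l$ decays exponentially.

For a partition $\nu$ let $g_n(\nu):=L_n(\nu\cup(n-|\nu|))$ if $|\nu|<n$, and $g_n(\nu):=0$ otherwise. Then $g_n(\nu)/(nz_\nu)$ is the probability that the cycles not containing the uniform point $v$ have type $\nu$. Define $g_n^*$ in the same way from the measure $\P(\,\cdot\cap G_n)$. For a function $g$ on partitions set
\[
\|g\|:=\sum_\nu\frac{|g(\nu)|}{nz_\nu},\qquad D_lg(\nu):=g(\nu\cup(l)),\qquad\chi_l(\nu):=1\{|\nu|+l\le n-t\}.
\]
We estimate $D_lg_n$ in two ways.

First, deleting the sample points of a cycle does not change the other cycles. Apply \eqref{eq:insert} with $H$ a single cycle of fixed length $l\ge2$, and $F$ the indicator that the remaining points have cycle type $\lambda$. This gives
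\[
\frac{L_n(\lambda\cup(l))}{z_\lambda}=\frac{n!}{(n-l)!\,n^l}\,\E\big[\Lambda_H(\rho)1\{\lambda_{n-l}=\lambda\}\big],
\]
where $\lambda_{n-l}$ is the cycle type determined by $\eta$. By the $L^1$ convergence in Lemma \ref{lem:cycles}, $\sum_{\lambda\vdash n-l}|L_n(\lambda\cup(l))-\theta_lL_{n-l}(\lambda)|/z_\lambda\to0$. Equivalently,
\begin{equation}\label{eq:first}
\|D_lg_n-\theta_lg_{n-l}\|\to0 .
\end{equation}

Second, apply Lemma \ref{lem:switch} with $G=G_n$, $a=l$, $a'=n-|\nu|-l\ge t$ and $m=\min(l,t)$. By \eqref{eq:count},
\[
\frac{|D_lg_n^*(\nu)-g_n^*(\nu)|}{z_\nu}\le\E\,1_{G_n}\sum_{\cA}\phi_m+\E\,1_{G_n}\sum_{\cB}\phi_m .
\]
Sum this over $\nu$. If $l\le t$, the pairs in $\cA$ and $\cB$ give distinct copies of $H_2$ and $H_3$ respectively. If $l>t$, they give copies of $H_1$ with paths of $t$ vertices. So Lemma \ref{lem:fail} yields
\begin{equation}\label{eq:second}
\|\chi_l(D_lg_n^*-g_n^*)\|\le\begin{cases}2B\zeta^l&\text{if }2\le l\le t,\\ 2Bn\zeta^t&\text{if }t<l\le n.\end{cases}
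\end{equation}

For fixed $l$, the stars and the factor $\chi_l$ can be removed or inserted at a cost $o(1)$. Indeed $\|g_n-g_n^*\|=\P(G_n^c)$, and $\|D_l(g_n-g_n^*)\|\le\E[lC_n(l)1_{G_n^c}]\to0$ by (a). Theorem \ref{thm:PD} applies, since mixing implies ergodicity, and shows that $\|(1-\chi_l)g_n\|$ and $\|(1-\chi_l)g_{n-l}\|$ tend to $0$. By \eqref{eq:first} so does $\|(1-\chi_l)D_lg_n\|$.

Combining \eqref{eq:first} and \eqref{eq:second} now gives
\[
\limsup_n\|g_{n-l}-g_n\|\le2B\zeta^l+|\theta_l-1| .
\]
For fixed $j$, compare both $g_n$ and $g_{n-j}$ with $g_{n-j-l}$ and let $l\to\infty$. This shows that $\|g_{n-j}-g_n\|\to0$. By \eqref{eq:first}, the quantity $\Delta_n(l):=\|\chi_l(D_lg_n^*-\theta_lg_n^*)\|$ therefore tends to $0$ for each $l\ge2$. Since $n^2\zeta^t\to0$, \eqref{eq:second} and dominated convergence give
\begin{equation}\label{eq:sum}
\sum_{l\ge2}\Delta_n(l)\to0 .
\end{equation}

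For the rest of the proof of (b) put $\theta_1:=1$, and let $A_c:=g_n^*(1^c)$, where $1^c$ has $c$ parts equal to $1$. Given $\nu$ with $|\nu|\le n-t$, remove its parts of size at least $2$ one at a time, in increasing order. Consider the step at which a part $l$ is removed, the parts removed earlier form $\kappa$, and the remaining ones form $\nu'$. It contributes $\theta_\kappa\big(D_lg_n^*(\nu')-\theta_lg_n^*(\nu')\big)$ to the difference $g_n^*(\nu)-\theta_\nu A_{c_1(\nu)}$.

The triple $(\kappa,l,\nu')$ determines $\nu$ and the step, and $z_\nu\ge lz_\kappa z_{\nu'}$. The parts of $\kappa$ lie in $[2,l]$, so
\[
\sum_\kappa\frac{\theta_\kappa}{z_\kappa}\le\exp\sum_{j=2}^l\frac{\theta_j}j=O(l).
\]
Hence by \eqref{eq:sum},
\[
\sum_{|\nu|\le n-t}\frac{|g_n^*(\nu)-\theta_\nu A_{c_1(\nu)}|}{nz_\nu}=O\Big(\sum_{l\ge2}\Delta_n(l)\Big)\to0 .
\]
Group the terms according to $\lambda=\nu\cup(n-|\nu|)$, and note that $\theta_\lambda=(1+o(1))\theta_\nu$ uniformly. If $\beta(\lambda)$ is the fraction of points in cycles of length at least $t$, we get
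\begin{equation}\label{eq:last}
\sum_{\lambda\vdash n}\beta(\lambda)\Big|\P(\lambda_n=\lambda)-A_{c_1(\lambda)}\frac{\theta_\lambda}{z_\lambda}\Big|\to0 .
\end{equation}

Let $Q(\lambda):=A_{c_1(\lambda)}\theta_\lambda z_\lambda^{-1}1\{c_1(\lambda)\le n/4\}$. This is a nonnegative combination, over $c\le n/4$, of the laws obtained by adjoining $1^c$ to $\W_{n-c,\theta^0}$. Under each of these, the mean number of points in cycles with length in $[2,t)$ is $\sum_{2\le l<t}\theta_lh_{n-c-l}(\theta^0)/h_{n-c}(\theta^0)=O(t)$. So the set $\{\beta\ge1/2,\ c_1\le n/4\}$ carries a fraction $1-o(1)$ of the mass of $Q$. By Theorem \ref{thm:PD} it also contains $\lambda_n$ with probability $1-o(1)$.

Thus \eqref{eq:last} gives $\sum_\lambda|\P(\lambda_n=\lambda)-Q(\lambda)|\to0$. In particular the coefficients of the combination are within $o(1)$ of the law of $C_n(1)$ in $\ell^1$. This proves (b).

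\smallskip
(c) Let $H$ consist of $j$ loops and let $f(x,y):=\rho(x,x)$, which is continuous. Given $\veps>0$, compactness gives $\delta>0$ such that $|\rho-f|\le\veps$ on the strip $|x-y|\le\delta$. Outside an event of exponentially small probability $\omega_{\Gamma'}$ is carried by this strip, and we always have $\Lambda_H(\rho)\le n^j$. So Lemma \ref{lem:cycles} applied to $f$ gives $\E\Lambda_H(\rho)\to\theta_1^j$, and $C_n(1)\stackrel d\to Poi(\theta_1)$.

By \eqref{eq:hn}, $\W_{n,\theta}(c_1=c)=\theta_1^ch_{n-c}(\theta^0)/(c!\,h_n(\theta))\to e^{-\theta_1}\theta_1^c/c!$ as well. Given $c_1=c$, the remaining parts under $\W_{n,\theta}$ have law $\W_{n-c,\theta^0}$. So (c) follows from (b).
\end{proof}

\section{Proof of Corollaries \ref{cor:models}--\ref{cor:ham} and Proposition \ref{ppn}}\label{sec:three}

\begin{proof}[Proof of Corollary \ref{cor:models}]
For all three models, \eqref{eq:short} is proved in \cite{M} with $\theta_l=\theta_l(\rho)$ and $\rho$ continuous. It remains to check the Gibbs property.

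In (i), if $q\le1$ let $V_{\{i,j\}}$ be $|\log q|$ times the indicator that $\{i,j\}$ is not an inversion. If $q>1$ use the indicator that it is an inversion. Then $d=2$ and any $\alpha\ge\sup_nn|\log q(n)|$ will do. In (ii) take $d=1$ and $V_{\{i\}}(\sigma)=f(i/n,\sigma(i)/n)-\min f$. In (iii), \eqref{eq:product} exhibits the law as a mixture of $(1,\alpha)$-Gibbs laws with $\alpha=\log(\max\rho/\min\rho)$.

Theorem \ref{thm:full} with $\lambda=(n)$, together with \eqref{eq:hn}, gives $n\P(\lambda_n=(n))\to\exp(-\sum_l(\theta_l-1)/l)$. Since $\rho$ has uniform marginals, $\theta_l-1=\theta_l(\rho-1)$. Fredholm's expansion $\det(I-xT_0)=\exp(-\sum_l\theta_l(\rho-1)x^l/l)$ holds for small $x$. Both sides are analytic for $|x|<1/\gamma$, so it holds at $x=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ham}]
Use \eqref{eq:Rb}, which relies only on Theorem \ref{thm:merge}, with $b=0$. Summing against $1/z_\lambda$ gives $h_n(\tau^{-1})L_n((n))\le1\le h_n(\tau)L_n((n))$. By \eqref{eq:hn}, both sequences $h_n(\tau^{\pm1})$ are bounded away from $0$ and $\infty$. Since $L_n((n))=n\P(\lambda_n=(n))$, the claim follows.
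\end{proof}

\begin{proof}[Proof of Proposition \ref{ppn}]
(a) Take the Ewens measure with parameter $\vartheta_n=1+(\log n)^{-1/4}$. If the constraints $\pi_n(p_a)=q_a$, $a\le l$, close $m$ cycles, their probability is $\vartheta_n^m/\prod_{i=1}^l(\vartheta_n+n-i)$. So \eqref{eq:local} holds with $\rho\equiv1$, which also implies the equi-continuity and the permuton convergence assumed in \cite{M}.

The number of cycles is a sum of independent Bernoulli variables with means $\vartheta_n/(\vartheta_n+i-1)$, $i\le n$. Its mean is $\log n+(\log n)^{3/4}+O(1)$ and its variance is $O(\log n)$. For a uniform permutation the mean is $\log n+O(1)$ and the variance is again $O(\log n)$. Chebyshev's inequality separates the two laws.

(b) Let $f:=\rho1\{\rho\le D\}$. By \eqref{eq:insert} and Lemma \ref{lem:cycles}, the number of $2$-cycles with both points in $\{\rho\le D\}$ converges to a Poisson variable with mean $\theta_2(f)/2=\|f\|_2^2/2$. This number is at most $C_n(2)$, and the limiting mean tends to infinity with $D$.
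\end{proof}

\end{document}
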